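# Linearly many conformal metrics of constant curvature on finite coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrade, Case, Piccione and Wei showed that suitable closed manifolds have *some* finite coverings with many nonhomothetic conformal metrics of constant scalar, $Q$- or $\sigma_k$-curvature. Their method yields at most $1+\log_2 d$ metrics on a covering of degree $d$. We prove that the number of such metrics tends to infinity along *every* sequence of regular coverings with $d\to\infty$, and that it is at least a constant times $d$ when $d$ is a prime power. The linear order is optimal. Both results follow from a new fact: the volumes of the solutions have uniformly bounded gaps. On the universal cover we obtain a homothety invariant of periodic solutions, and for linear fundamental groups its values are dense in an interval.

## 1. Introduction

All manifolds and coverings are connected. Let $I$ be a conformally variational invariant of weight $-2k$, and let $(M^n,g)$ be closed, with $n>2k$. For a finite covering $\hat M\to M$, let $\mathcal N(\hat M)$ be the number of homothety classes of metrics of constant $I$-curvature in the lifted conformal class.

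### Previous results

Bettiol and Piccione [BP1] proved that $\mathcal N$ is unbounded for the scalar curvature if $M$ has positive Yamabe constant and $\pi_1(M)$ has infinite profinite completion. Bettiol, Piccione and Sire [BPS] treated $Q_4$.

The main theorem of Andrade, Case, Piccione and Wei [ACPW1] extends this to every $I$ that has a "geometric Aubin set", a class of manifolds on which minimizers exist. They apply it to $Q_2$, to $Q_4$, to $\sigma_k$ on locally conformally flat manifolds, and to $Q_{2k}$ on special Einstein products of dimension $n\ge N(k,m)$, where $N(k,m)$ is not explicit. They also obtain infinitely many nonhomothetic periodic solutions on the universal cover; see also [ACPW2]. Case [Ca] has extended the covering argument to equations defined by polydifferential operators.

These proofs take one solution from each level of a tower of coverings. They therefore give at most $1+\log_2d$ solutions in degree $d$, and at most two in prime degree. Linear lower bounds are known for products with a circle, where the equation reduces to an ODE [Sc, BP2].

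### New results

Throughout, $\pi_1(M)$ is infinite and we are in one of four settings.

* **(A)** $k=1$, $I=Q_2=R/2(n-1)$, and $R_g>0$.
* **(B)** $k=2$, $I=Q_4$, and $g$ has $R>0$ and $Q_4>0$.
* **(C)** $k\ge2$ and $I=\sigma_k$, the $k$-th elementary symmetric function of the Schouten tensor. The metric $g$ is locally conformally flat and *admissible*, meaning $\sigma_1,\dots,\sigma_k>0$.
* **(D)** $I=Q_{2k}$ and $(M,g)=(M_1^m\times M_2^{n-m},g_1\oplus g_2)$, where $m\ge1$, $\mathrm{Ric}_{g_1}=-(m-1)g_1$, $\mathrm{Ric}_{g_2}=(n-m-1)g_2$ and $n\ge 2k+2m-1$. Here finite coverings are always of the form $\hat M_1\times M_2$.

Every manifold with infinite fundamental group in one of the geometric Aubin sets listed in [ACPW1, §3] has a finite covering conformal to one of these. Put $\Gamma=\pi_1(M)$ in (A)–(C) and $\Gamma=\pi_1(M_1)$ in (D).

Let $\Sigma(\hat M)$ be the set of volumes of the conformal metrics on $\hat M$ with $I=1$. Homothetic metrics with $I=1$ are isometric, so $\mathcal N(\hat M)\ge\#\Sigma(\hat M)$.

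The theorems involve constants $0<\alpha\le\beta$ that depend only on $I$ and $(M,g)$. In (A)–(C), $\beta$ is the volume of the round sphere with $I=1$. In (A) and (B), with $Y_I$ the $I$-Yamabe constant,
$$\alpha=Y_I(M)^{n/2k},\qquad \beta=Y_I(S^n)^{n/2k}.$$

**Theorem 1 (bounded gaps).** *Let $H$ be a group of deck transformations of a finite covering $\hat M\to M$. Assume one of the following:*

1. *$H$ is a $p$-group for some prime $p$;*
2. *$H$ is cyclic, and the setting is (C), or (D), or (A) with $\mathcal N(\hat M)<\infty$.*

*Then $\Sigma(\hat M)$ meets the interval $(a,a+\beta+\varepsilon)$ whenever $0\le a<\alpha|H|$ and $\varepsilon>0$.*

**Theorem 2 (counting).**

*(a) Let $H$ be a group of deck transformations of a finite covering $\hat M\to M$. If $H$ is a $p$-group, or if $H$ is cyclic and the setting is (A), (C) or (D), then*
$$\mathcal N(\hat M)\ge\frac\alpha\beta\,|H|.$$

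*(b) There is an absolute constant $c_0>0$ such that every regular covering of degree $d$ satisfies $\mathcal N(\hat M)\ge c_0\frac\alpha\beta\log d$. In (A), (C) and (D) it also satisfies $\mathcal N(\hat M)\ge\frac\alpha\beta\exp\big(c_0(\log d)^{1/4}\big)$.*

*(c) Assume:*

> **(P)** *For some prime $p$, a finite-index subgroup $\Gamma_0\le\Gamma$ has arbitrarily large finite $p$-group quotients.*

*Then there is a constant $C$ such that for every $\ell\ge1$ some regular covering of degree at most $C\ell$ has $\mathcal N(\hat M)\ge\ell$.*

For example, let $M$ be any closed manifold with positive Yamabe constant $Y(M)$ and infinite fundamental group. Every regular covering of degree $d$ whose deck group is cyclic or a $p$-group carries at least
$$d\,\big(Y(M)/Y(S^n)\big)^{n/2}$$
nonhomothetic conformal metrics of constant scalar curvature.

Condition (P) holds whenever $\Gamma$ has a complex linear representation with infinite image, because finitely generated linear groups are virtually residually $p$ [We, Ch. 4]. In particular it holds for the hyperbolic products in [ACPW1, Theorems 1.2 and 1.3].

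Now let $h$ be a conformal metric on the universal cover $\tilde M$ that is lifted from a covering $\hat M$ of finite degree $d$. Its *volume density* $\rho(h)=\mathrm{Vol}(\hat M,h)/d$ does not depend on the choice of $\hat M$.

**Theorem 3 (universal cover).** *Among such metrics with $I=1$, metrics with different volume densities are not homothetic on $\tilde M$. If $\Gamma$ has infinite profinite completion, their densities accumulate at $0$. If (P) holds, the closure of the set of their densities contains the interval $[0,\alpha/[\Gamma:\Gamma_0]]$.*

Theorems 2 and 3 also show that [ACPW1, Theorem 1.1] holds with $N(k,m)=2k+2m-1$. That range was obtained there only in the locally conformally flat case.

### Sharpness and scope

In (A), take $M=S^1\times S^{n-1}$ with a circle of length $2\pi/\sqrt{n-2}$. By the classical description of the solutions [Sc], the $d$-fold covering has $\mathcal N=d$. Our lower bound is $d\alpha/\beta$, where
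$$\frac\alpha\beta=\Big(1-\frac2n\Big)^{n/2}\frac{2\pi}{\sqrt{n-2}}\,\frac{\mathrm{Vol}(S^{n-1})}{\mathrm{Vol}(S^n)} .$$
This equals $4/\sqrt{27}>0.76$ for $n=3$ and tends to $\sqrt{2\pi}/e>0.92$ as $n\to\infty$. So the linear order in Theorem 2(a) and (c) is optimal, and the constant is close to optimal. In the same example $\min\Sigma(\hat M)\to\beta$ as $d\to\infty$, so the gap length $\beta$ in Theorem 1 cannot be decreased.

We do not prove a linear bound for arbitrary deck groups. We also use more than the axioms of a geometric Aubin set, which provide only minimizers. Section 2 states the axioms we need, in a form that makes sense for any $I$.

### Method

Any compact family of metrics can be contracted to a point at an energy cost of about $\beta$. So a gap longer than $\beta$ in the set of critical values makes a sublevel set contractible. A fixed point theorem then produces an $H$-invariant metric in that sublevel set. But invariant metrics have energy at least $\alpha|H|$.

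Contracting a family by adding a bubble is an idea of Bahri and Coron [BC]. Playing contractibility against fixed point theorems is the strategy of Kahn, Saks and Sturtevant [KSS] in a different subject.

The failure of the Palais–Smale condition is handled by quoting convergence theorems for conformal flows. In (A) this uses the positive mass theorem. In (B) it uses the recent preprint [GLW].

## 2. A topological principle

Let a finite group $H$ act on a metrizable space $X$. Let $E:X\to(0,\infty)$ be continuous and invariant, let $K\subset X$, and write $X^c=\{E<c\}$. Let $\Phi:[0,\infty)\times X\to X$ be continuous, with each $\Phi_t$ equivariant and
$$\Phi_0=\mathrm{id},\qquad \Phi_{t+1}=\Phi_t\circ\Phi_1,\qquad E\circ\Phi_t\le E.$$
Consider the following hypotheses, in which $j$ runs over the nonnegative integers.

* **(H1)** For every $x\in X$, $\lim_j E(\Phi_jx)\in E(K)$.
* **(H2)** $\inf E\le\beta$, and for every $c$, every compact subset of $X^c$ is null-homotopic in $X^{c+\beta}$.
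* **(H3)** $X$ is an absolute neighbourhood retract (ANR), and:
  * each set $K\cap\{E\le c\}$ is compact;
  * each sequence $(\Phi_jx)$ has a subsequence converging to a point of $K$;
  * each point has a neighbourhood whose image under $\Phi_1$ is relatively compact;
  * if $t\ge1$ and $E(\Phi_tx)=E(x)$, then $\Phi_tx=x$.

We use two fixed point theorems.

**(F1)** *If $H$ is a $p$-group and $S$ is a compact $H$-manifold admitting an equivariant map $EH\to S$, then $S^H\ne\emptyset$.* Here $EH$ is a contractible free $H$-CW complex. Indeed, such a map gives a section of $EH\times_HS\to BH$. The map on stable cohomotopy $\pi^0(BH)\to\pi^0(EH\times_HS)$ is therefore injective, and by Jackowski [Ja] this implies $S^H\neq\emptyset$.

**(F2)** *A continuous self-map of a contractible ANR with relatively compact image has a fixed point.* This is the generalized Schauder theorem [GD].

**Proposition 4.** *Assume (H1) and (H2). Let $0\le a<c$, and suppose $E(K)\cap(a,c+\beta)=\emptyset$. Then:*

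1. *$X^c$ is nonempty and weakly contractible.*
2. *If $H$ is a $p$-group and $V$ is a finite-dimensional real representation with $V^H=0$, then every continuous equivariant map $X^c\to V$ has a zero.*
3. *If (H3) holds and $H$ is cyclic or a $p$-group, then $H$ fixes a point of $X^c$.*

*Proof.* (1) If $x\in X^{c+\beta}$, then $\lim E(\Phi_jx)\le a$ by (H1). So the increasing open sets $\Phi_j^{-1}(X^c)$ cover $X^{c+\beta}$. Hence every compact subset of $X^{c+\beta}$ is mapped into $X^c$ by some $\Phi_j$. Since $\inf E\le\beta$, this shows that $X^c\ne\emptyset$.

Let $f:S^i\to X^c$ be continuous. By (H2) it extends to $\bar f:D^{i+1}\to X^{c+\beta}$. For large $j$, the map $\Phi_j\circ\bar f$ takes values in $X^c$. Its boundary map is homotopic to $f$ in $X^c$ through $\Phi_t\circ f$. So $f$ is null-homotopic in $X^c$.

(2) By (1) we can construct an equivariant map $EH\to X^c$, one orbit of cells at a time. An equivariant map $X^c\to V\setminus\{0\}$ would then give an equivariant map from $EH$ to the unit sphere of $V$. This contradicts (F1).

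(3) We first construct a map with relatively compact image, by an argument familiar from asymptotic fixed point theory.

Fix $c'\in(a,c)$. The set $K\cap X^c=K\cap\{E\le a\}$ is compact. So it has an open neighbourhood $U\subset X^{c'}$ such that $C=\overline{\Phi_1(U)}$ is compact. Note that $C\subset X^c$. By (H3), the open sets $U_j=X^c\cap\Phi_j^{-1}(U)$ cover $X^c$.

Choose $N$ with $C\subset U_0\cup\dots\cup U_N$. Every point of $C$ returns to $C$ at an integer time between $1$ and $N+1$. Therefore, for all $t\ge0$,
$$\Phi_t(C)\subset A:=\Phi([0,N+1]\times C).$$
The set $A$ is a compact subset of $X^c$, and $\Phi_t(U_j)\subset A$ for $t\ge j+1$.

Let $(\chi_j)$ be a locally finite partition of unity on $X^c$ subordinate to $(U_j)$. Put
$$\tau(x)=\max_{\gamma\in H}\sum_j(j+1)\chi_j(\gamma x),\qquad R(x)=\Phi_{\tau(x)}(x).$$
The function $\tau$ is continuous and invariant, and $\tau(x)\ge j+1$ for some $j$ with $x\in U_j$. So $R:X^c\to X^c$ is continuous and equivariant, with image in $A$.

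Suppose $H=\langle\gamma\rangle$ is cyclic. The open set $X^c$ is a weakly contractible ANR, so it is contractible. By (F2) applied to $\gamma^{-1}R$, there is an $x$ with $Rx=\gamma x$. Then $E(Rx)=E(x)$, so $Rx=x$ by (H3). Hence $\gamma x=x$.

Suppose $H$ is a $p$-group with no fixed point in $X^c$. By compactness there are $\varphi_1,\dots,\varphi_r\in C^0(X)$ such that for each $x\in A$ some $\varphi_i$ is nonconstant on the orbit $Hx$. Then
$$x\longmapsto\big(\gamma\mapsto\varphi_i(\gamma^{-1}Rx)\big)_{i=1}^r\in(\mathbb R^H/\text{constants})^r$$
is equivariant and has no zero on $X^c$. This contradicts (2). ∎

In the applications we fix a finite covering $\hat M$ and denote the lifted metric again by $g$. The space $X$ consists of conformal metrics on $\hat M$ modulo scaling, and $K$ is the subset where $I$ is constant. With $\theta=2k/n$, the energy is
$$E(h)=\left(\frac{\int I^h\,dV_h}{\mathrm{Vol}(h)^{1-\theta}}\right)^{1/\theta}.$$
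It is scale invariant and equals $\mathrm{Vol}(h)$ when $I^h=1$, so $E(K)\subset\Sigma(\hat M)$. Lifting a metric to a covering multiplies $E$ by the degree. Since $\pi_1(M)$ is infinite, $\hat M$ is never a sphere.

## 3. The $Q$-curvatures: settings (A), (B), (D)

Let $P$ be $\frac2{n-2k}$ times the GJMS operator $P_{2k}$ of $g$, and let $q=\frac{2n}{n-2k}$. The metric $u^{4/(n-2k)}g$ has $Q_{2k}=u^{1-q}Pu$, and its energy is given by
$$E(u)^\theta=\langle Pu,u\rangle/\|u\|_q^2 .$$
We use this formula to define $E(u)$ for all $u\neq0$.

In (A) and (B) put $Z=\hat M$. In (D) we use only functions on $Z=\hat M_1$, with the measure $\mathrm{Vol}(M_2)\,dV_{g_1}$.

**Lemma 5.** *On functions on $Z$, the operator $P$ is positive definite, and $T=P^{-1}$ has a positive symmetric kernel $G$.*

*Proof.* In (A) this is the maximum principle. In (B) it is [GM, Propositions B and C].

In (D) we use a special case of the factorization of Case and Malchiodi [CM], which we derive. The Ricci-flat metric $-dr_1^2+r_1^2g_1+dr_2^2+r_2^2g_2$ is an ambient metric for $g$ along $r_1=r_2$ [GL]. Let $\tilde\Delta$ be its Laplacian. By [GJMS], $P_{2k}u$ is the value at $r_1=r_2=1$ of $(-\tilde\Delta)^k\tilde u$, for any extension $\tilde u$ of $u$ that is homogeneous of degree $k-n/2$. For a function $u$ on $\hat M_1$,
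$$-\tilde\Delta(r_1^wu)=r_1^{w-2}\big(-\Delta_{g_1}+w(w+m-1)\big)u.$$
Taking $\tilde u=r_1^{k-n/2}u$ gives
$$P_{2k}u=\prod_{j=0}^{k-1}(-\Delta_{g_1}+\lambda_j)u,\qquad \lambda_j=\Big(\frac n2-k+2j\Big)\Big(\frac n2-k-m+1+2j\Big).$$
All $\lambda_j$ are positive because $n\ge2k+2m-1$. So the commuting factors are positive definite and have positive Green functions. ∎

If $m\geq2$ and $n=2k+2m-2$, then $\lambda_0=0$. In that case $P1=0$ and no conformal metric has $Q_{2k}=1$. So the dimension bound in (D) cannot be lowered in Theorem 1.

Let $X$ be the following convex cone, modulo positive scalars:

* in (A), $\{u\in C^\infty(Z):u>0\}$;
* in (B), $\{u\in C^\infty(Z):Pu>0\}$, whose elements are positive by Lemma 5;
* in (D), $\{u\in C^{2k}(Z):u>0\}$.

We use the $C^\infty$ topology in (A) and (B) and the $C^{2k}$ topology in (D). Normalizing $\int u=1$ identifies $X$ with a convex subset of a Fréchet space, so $X$ is an ANR.

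### 3.1 Adding volume forms

We use the dual functional, as Hang and Yang [HY] do for $Q_4$, but we write it in terms of volume densities. Put $s=1-1/q=(1+\theta)/2$. For continuous $\mu\ge0$ with $\mu\not\equiv0$, set
$$B(\mu)=\iint G(x,y)\,\mu(x)^s\mu(y)^s,\qquad F(\mu)^\theta=\frac{(\int\mu)^{2s}}{B(\mu)}.$$
The functional $F$ is scale invariant.

**Lemma 6.**

1. $F(|u|^q)\le E(u)$ *for every nonzero $u\in C^{2k}(Z)$.*
2. $E(T\mu^s)\le F(\mu)$.
3. $F(\mu_1+\mu_2)\le F(\mu_1)+F(\mu_2)$.
4. *Let $\bar\mu$ be the function on the base obtained by summing $\mu$ over the fibres of the covering. Then $F(\bar\mu)\le F(\mu)$, where $F(\bar\mu)$ is computed on the base.*

*Proof.* (1) Put $f=|u|^{q-2}u$. By Cauchy–Schwarz and $G>0$,
$$\Big(\int|u|^q\Big)^2=\langle f,u\rangle^2\le\langle Tf,f\rangle\langle Pu,u\rangle\le B(|u|^q)\langle Pu,u\rangle .$$
This is (1), because $2-2s=2/q$.

(2) For $w=T\mu^s$, Hölder's inequality gives $\langle Pw,w\rangle=B(\mu)=\langle\mu^s,w\rangle\le(\int\mu)^s\|w\|_q$. Hence $E(w)^\theta=B(\mu)/\|w\|_q^2\le F(\mu)^\theta$.

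(3) Since $2s\ge1$, nonnegative numbers satisfy
$$\sum a_i^sb_i^s\le\Big(\sum a_i^{2s}\Big)^{1/2}\Big(\sum b_i^{2s}\Big)^{1/2}\le\Big(\sum a_i\Big)^s\Big(\sum b_i\Big)^s .$$
So $B(\mu_1)+B(\mu_2)\le B(\mu_1+\mu_2)$. By definition, $\int\mu_i=F(\mu_i)^{\frac\theta{1+\theta}}B(\mu_i)^{\frac1{1+\theta}}$. Hölder's inequality now gives
$$\int(\mu_1+\mu_2)\le\big(F(\mu_1)+F(\mu_2)\big)^{\frac\theta{1+\theta}}B(\mu_1+\mu_2)^{\frac1{1+\theta}},$$
which is (3).

(4) Let $\bar G$ be the Green function of the base, and let $x\ne y$ be points of the base. Consider the matrix $G(\hat x,\hat y)$ indexed by the fibres over $x$ and $y$. Since $T$ commutes with lifting, all its row and column sums equal $\bar G(x,y)$. By Cauchy–Schwarz and $2s\ge1$,
$$\sum_{\hat x,\hat y}G(\hat x,\hat y)\mu(\hat x)^s\mu(\hat y)^s\le\bar G(x,y)\,\bar\mu(x)^s\bar\mu(y)^s .$$
So $B(\mu)\le B(\bar\mu)$, while $\int\mu=\int\bar\mu$. ∎

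By (1), (2) and uniform approximation of $\mu$ by smooth positive functions,
$$\inf_XE=\inf F=\inf\{E(u):0\ne u\in W^{k,2}(Z)\}.$$
Let $\alpha$ be this number for the trivial covering. It is positive by Lemma 5 and the Sobolev inequality, and it equals $Y_I(M)^{n/2k}$ in (A) and (B).

In (A) and (B), $\beta^\theta$ is the sharp Euclidean Sobolev constant for $\frac2{n-2k}(-\Delta)^k$. Concentrating test functions at a point gives $\inf E\le\beta$. In (D), we define $\beta=E(u_0)$ for a fixed nonzero smooth $u_0$ supported in an embedded ball in $M_1$. Lifting $u_0$ to a single sheet gives $\inf E\le\beta$.

Together with (4), which is a form of Aubin's lemma (compare [ACPW1, Appendix A]), this shows that
$$\alpha\le\inf_XE\le\beta\quad\text{on every finite covering.}\tag{3.1}$$

For $u\in X$ normalized by $\langle Pu,u\rangle=1$, define
$$Su=B(u^q)^{-1/2}\,Tu^{q-1},\qquad u_t=(1-t)u+tSu\quad(0\le t\le1).$$

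**Lemma 7.** *We have $E(u_t)\le E(u)$, with strict inequality for $t>0$ unless $Su=u$. Moreover, (H2) holds.*

*Proof.* Since $\langle PSu,Su\rangle=1$, we have $\langle Pu_t,u_t\rangle\le1$. By Cauchy–Schwarz,
$$\langle u^{q-1},Su\rangle=B(u^q)^{1/2}\ge\int u^q,\tag{3.2}$$
with equality only if $Su=u$. Hence $\|u\|_q^{q-1}\|u_t\|_q\ge\langle u^{q-1},u_t\rangle\ge\|u\|_q^q$, and the first assertion follows.

Let $C\subset X^c$ be compact. By (3.1) choose $v\in X$ with $\max_CE+E(v)<c+\beta$. Deform each $u\in C$ first to $Su$ along $u_t$, and then to $Sv$ along
$$w_t=T\big[\big((1-t)u^q+tv^q\big)^s\big].$$
This is a homotopy in $X$ to a constant map. By Lemma 6, $E(w_t)\le E(u)+E(v)<c+\beta$. ∎

### 3.2 The deformation $\Phi$

Each deformation below commutes with deck transformations, because they are isometries of $g$.

**Setting (A).** Let $\Phi$ be the normalized Yamabe flow on metrics of unit volume. It strictly decreases $E$ unless it is stationary. By Brendle [Br1, Br2], for every initial metric it exists for all time and converges smoothly to a metric of constant scalar curvature. In high dimensions Brendle's theorem requires the positive mass theorem, which is available in all dimensions [SY, BW]. So (H1) holds.

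The following standard parabolic facts will also be used in (C). Apart from the volume normalization, the flow is a scalar second-order parabolic equation for the conformal factor. By the implicit function theorem in parabolic Hölder spaces, solutions on a compact time interval depend continuously on their initial data. So $\Phi$ is continuous. Solutions starting in a small $C^4$-neighbourhood of a given smooth metric are uniformly parabolic on $[0,1]$, with uniform parabolic Hölder bounds up to second order. Interior Schauder estimates then bound all their derivatives at time $1$. So $\Phi_1$ maps such a neighbourhood into a compact subset of $X$.

Suppose $\mathcal N(\hat M)<\infty$. Then $K$ is a finite union of orbits of the conformal group of $\hat M$. This group is compact by the Ferrand–Obata theorem [Fe]. So $K$ is compact, and (H3) holds.

**Setting (B).** Let $\Phi$ be the Gursky–Malchiodi flow
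$$\partial_tu=-u+\frac{\langle Pu,u\rangle}{\int u^q}\,Tu^{q-1}.$$
It is conformally covariant and commutes with scaling. It preserves the condition $Pu>0$, since $\partial_tPu\ge-Pu$, and it does not increase $E$ [GM]. It is a smooth ODE on the positive functions in each space $C^{l,1/2}$ with $l\ge4$, so it depends continuously on its initial data.

For $u\in X$, the metric $u^{4/(n-4)}g$ has $Q_4>0$, and it has $R>0$ by [GM, Theorem A]. Gong, Lee and Wei [GLW, Theorem 1.1] prove that, on a closed manifold not conformal to the sphere, the flow from any such metric exists for all time and converges to a metric of constant $Q_4$. We need only convergence in $W^{2,2}$, which gives (H1).

**Setting (D).** Put $\Phi_{j+t}u=(S^ju)_t$ for integers $j\ge0$ and $0\le t\le1$. The fixed points of $S$ are the positive solutions of $Pu=\lambda u^{q-1}$ with $\lambda$ constant. They are smooth by elliptic regularity, and they form $K$. Lemma 7 gives $E\circ\Phi_t\le E$ and the last condition of (H3). Schauder estimates give the local compactness of $\Phi_1=S$.

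We claim that some iterate $S^N$ maps $\{E\le c\}$ into a compact subset of $X$. On $\{E\le c\}$, with the normalization $\langle Pu,u\rangle=1$, we have $c^{-\theta}\le\|u\|_q^2\le\alpha^{-\theta}$. So $B(u^q)^{-1/2}$ is bounded, by (3.2).

A bound for $u$ in $L^r$, where $r\ge q$, therefore bounds $Su$ in $W^{2k,r/(q-1)}(Z)$. Since $\dim Z=m$, it bounds $Su$ in $L^{r'}$ whenever $1/r'>(q-1)/r-2k/m$. Now $(q-2)/q=2k/n$, so
$$\frac{q-1}r-\frac{2k}m\le\frac1r-\Big(\frac{2k}m-\frac{2k}n\Big).$$
Because $m<n$, a fixed number of iterations gives a bound in $L^\infty$, and two more give a bound in $C^{2k,1/2}$. These last iterates are also uniformly positive, because $\inf G>0$ and $\|u\|_q$ is bounded below. This proves the claim.

It follows that $K\cap\{E\le c\}$ is compact and that every orbit of $S$ has a limit point $u_*$. By monotonicity $E(Su_*)=E(u_*)$, so $u_*\in K$. Thus (H1) and (H3) hold.

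### 3.3 A substitute for compactness in (A) and (B)

**Lemma 8.** *In (A) or (B), let $H$ be a group of deck transformations and let $c<\alpha|H|$. Then there are a finite-dimensional representation $V$ with $V^H=0$ and a continuous equivariant map $X^c\to V$ without zeros.*

*Proof.* Let $W=\{\varphi\in C^0(\hat M):\sum_{\gamma\in H}\varphi\circ\gamma=0\}$. Choose increasing finite-dimensional invariant subspaces $W_j$ whose union is dense in $W$. Normalize $\|u\|_q=1$. The map $X^c\to W_j^*$ that sends $u$ to the functional $\varphi\mapsto\int\varphi u^q$ is equivariant, and $(W_j^*)^H=0$.

Suppose that for each $j$ this map has a zero $u_j$. The $u_j$ are bounded in $W^{k,2}$. Along a subsequence, $u_j\rightharpoonup u\ge0$ and $u_j^q\,dV$ converges weakly to a probability measure $\omega$. This measure annihilates $W$, so it is $H$-invariant.

By Lions' concentration-compactness lemma [Li], $\omega=u^qdV+\sum_im_i\delta_{x_i}$ and
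$$c^\theta\ge\liminf\langle Pu_j,u_j\rangle\ge\langle Pu,u\rangle+\beta^\theta\sum_im_i^{1-\theta}.$$
Both $u$ and the atomic part of $\omega$ are invariant. Applying (3.1) on $\hat M/H$ gives $\langle Pu,u\rangle\ge(\alpha|H|)^\theta(\int u^q)^{1-\theta}$.

Since $H$ acts freely, an orbit of atoms of total mass $\bar m$ contributes $(\beta|H|)^\theta\bar m^{1-\theta}\ge(\alpha|H|)^\theta\bar m^{1-\theta}$. The masses of all these pieces sum to $1$, and $t^{1-\theta}\ge t$ on $[0,1]$. Hence $c\ge\alpha|H|$, a contradiction. ∎

## 4. The $\sigma_k$-curvatures: setting (C)

Let $X$ be the space of admissible conformal metrics on $\hat M$ modulo scaling, represented by metrics of unit volume. It is an open subset of the Fréchet space $C^\infty(\hat M)/\mathbb R$, so it is an ANR.

Let $\Phi$ be the flow
$$\partial_th=-(\log\sigma_k-\log r_k)\,h,$$
where $\log r_k$ is the mean value of $\log\sigma_k$. Guan and Wang [GW] proved that, on a closed locally conformally flat manifold with $n>2k$, this flow exists for all time from any admissible metric and converges smoothly to an admissible metric of constant $\sigma_k$. Along the flow the volume is constant and
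$$\frac d{dt}\int\sigma_k\,dV=-\frac{n-2k}2\int(\sigma_k-r_k)(\log\sigma_k-\log r_k)\,dV .$$
So $E$ strictly decreases unless the metric is stationary.

Since $\hat M$ is not a sphere, $K$ is compact by the theorem of Li and Li [LL]. The parabolic facts recalled in §3.2 apply here too. So (H1) and (H3) hold. It remains to prove (H2) and a uniform lower bound for $E$.

Write $A_h$ for the Schouten tensor and $\nu(h)=\sigma_k(h)\,dV_h$. For $h=e^{-2u}h'$,
$$A_h=A_{h'}+\nabla^2u+du\otimes du-\tfrac12|du|^2h',\qquad \nu(h)=e^{(2k-n)u}\sigma_k(h'^{-1}A_h)\,dV_{h'} .\tag{4.1}$$
In particular $\nu(t^{2/(n-2k)}h)=t\,\nu(h)$.

**Lemma 9.**

1. *Let $h,h'$ be conformal admissible metrics on a compact domain $\Omega$, possibly without boundary. If $\nu(h)\ge\nu(h')$ on $\Omega$ and $h\ge h'$ on $\partial\Omega$, then $h\ge h'$ on $\Omega$.*
2. *Every smooth positive density $\eta$ on $\hat M$ equals $\nu(h)$ for a unique admissible conformal metric $h=h[\eta]$. This metric depends continuously on $\eta$ in $C^\infty$.*

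*Proof.* (1) Write $h=e^{-2u}h'$. At a positive interior maximum of $u$, (4.1) gives $A_h\le A_{h'}$. Since $\sigma_k$ is monotone on the admissible cone and $n>2k$, we get $\nu(h)<\nu(h')$ there. This is a contradiction, so $u\le0$.

(2) Write $\eta=f\,dV_g$ and $h=e^{-2u}g$. The equation is $\sigma_k^{1/k}(g^{-1}A_h)=\psi(x,u)$, with $\psi=f^{1/k}e^{(n-2k)u/k}$. By Viaclovsky [V2, Theorem 1], an equation of this form has a smooth admissible solution if $g$ is admissible and $\psi(x,-C)<\sigma_k^{1/k}(g)<\psi(x,C)$ for some constant $C>0$. This holds for large $C$.

Uniqueness follows from (1). The linearization of $u\mapsto\log(\nu(h)/dV_g)$ is elliptic with zeroth-order coefficient $2k-n<0$, so it is invertible. The inverse function theorem in each Hölder space gives continuity. ∎

**Lemma 10.** *(H2) holds, with $\beta$ the energy of the round sphere.*

*Proof.* Let $C\subset X$ be compact and let $0<\delta<1$. Identify an open subset of $\hat M$ conformally with the ball $B_2\subset\mathbb R^n$. Fix a cutoff $0\le\chi\le1$ supported in $B_2$ with $\chi=1$ on $\bar B_1$.

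Let $g_\lambda=c_n\lambda^2(\lambda^2+|x|^2)^{-2}dx^2$ be the round metric of unit volume concentrated at scale $\lambda$. Then $\int_{\mathbb R^n}\nu(g_\lambda)=\beta^\theta$.

Choose $r<1$ so that $\mathrm{Vol}_h(B_r)\le\delta$ for all $h\in C$. Then choose $\lambda$ so small that $\mathrm{Vol}_{g_\lambda}(B_r)\ge1-\delta$ and $g_\lambda\le\delta^{2/(n-2k)}g$ on $\partial B_1$. Put
$$\eta=\chi\,\nu(g_\lambda)+\delta\,\nu(g),\qquad \beta_\delta=\Big(\beta^\theta+\delta\int\nu(g)\Big)^{1/\theta}.$$
Lemma 9(1) on $\hat M$ gives $h[\eta]\ge\delta^{2/(n-2k)}g$. The same lemma on $\bar B_1$ then gives $h[\eta]\ge g_\lambda$ there.

For $h\in C$ and $0\le t\le1$, let $h_t=h[(1-t)\nu(h)+t\eta]$. This is a homotopy from the inclusion of $C$ to a constant map. By Lemma 9(1),
$$h_t\ge(1-t)^{2/(n-2k)}h\qquad\text{and}\qquad h_t\ge t^{2/(n-2k)}h[\eta].$$
Use the first inequality outside $B_r$ and the second inside $B_r$. With $D_t=(1-t)^{1/(1-\theta)}+t^{1/(1-\theta)}$, this gives $\mathrm{Vol}(h_t)\ge(1-\delta)D_t$.

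On the other hand, Hölder's inequality gives
$$\int\nu(h_t)\le(1-t)E(h)^\theta+t\beta_\delta^\theta\le D_t^{1-\theta}\big(E(h)+\beta_\delta\big)^\theta .$$
Hence $E(h_t)\le(1-\delta)^{1-1/\theta}(E(h)+\beta_\delta)$. At $t=1$ the same estimates give $E(h[\eta])\le(1-\delta)^{1-1/\theta}\beta_\delta$. Since $\beta_\delta\to\beta$ as $\delta\to0$, both parts of (H2) follow. ∎

**Lemma 11.** *There is a constant $\alpha>0$, depending only on $k$ and $(M,g)$, such that $E\ge\alpha$ on $X$ for every finite covering.*

*Proof.* Let $h=v^{-2}g$ be admissible, and put $h_t=(v+t)^{-2}g$ for $t\ge0$. By (4.1),
$$A_{h_t}=\frac v{v+t}A_h+\frac t{v+t}A_g+\frac{t|dv|^2}{2v(v+t)^2}\,g .$$
The admissible cone is convex, and $\sigma_k$ is superadditive on its closure because $\sigma_k^{1/k}$ is concave and homogeneous of degree one. So
$$\sigma_k(g^{-1}A_{h_t})\ge\Big(\frac t{v+t}\Big)^k\sigma_k(g)+\binom nk\Big(\frac{t|dv|^2}{2v(v+t)^2}\Big)^k .$$
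On locally conformally flat manifolds $\sigma_k$ is variational [V1]. Thus
$$\frac d{dt}\int\nu(h_t)=-(n-2k)\int(v+t)^{-1}\nu(h_t).$$
Also $\int\nu(h_t)\to0$ as $t\to\infty$. Integrating in $t$, and substituting $t=v\tau$ at each point, we get
$$\begin{aligned}\int\nu(h)&=(n-2k)\int_{\hat M}\int_0^\infty(v+t)^{2k-n-1}\sigma_k(g^{-1}A_{h_t})\,dt\,dV_g\\ &\ge c(n,k)\int_{\hat M}\big(v^{2k-n}\sigma_k(g)+v^{-n}|dv|^{2k}\big)\,dV_g .\end{aligned}$$
With $f=v^{1-n/2k}$, the right side is at least $c'\int(f^{2k}+|df|^{2k})\,dV_g$, where $c'>0$ does not depend on the covering. With $r=2kn/(n-2k)$, we have $\mathrm{Vol}(h)^{1-\theta}=\|f\|_r^{2k}$.

Cover $M$ by finitely many smoothly embedded balls. Their lifts $B$ cover $\hat M$ with bounded multiplicity, and they satisfy the Sobolev inequality for $W^{1,2k}(B)\subset L^r(B)$ with a common constant. Since $r\ge2k$,
$$\|f\|_r^{2k}\le\sum_B\|f\|_{L^r(B)}^{2k}\le C\int(f^{2k}+|df|^{2k})\,dV_g,$$
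with $C$ independent of the covering. This proves the lemma. ∎

## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Suppose $\Sigma(\hat M)$ misses $(a,a+\beta+\varepsilon)$. Choose $c$ with $a<c<\min(a+\varepsilon,\alpha|H|)$. Then $E(K)$ misses $(a,c+\beta)$. We have verified (H1) and (H2) in all four settings, so Proposition 4 applies.

If $H$ is a $p$-group and the setting is (A) or (B), then Proposition 4(2) contradicts Lemma 8.

In all remaining cases (H3) holds, so Proposition 4(3) gives an $H$-fixed point of $X^c$. Its representative of unit volume is invariant, and so descends to the covering $\hat M/H$ of $M$. The descended metric has energy at least $\alpha$, by (3.1) or Lemma 11. Hence $c>\alpha|H|$, a contradiction. ∎

*Proof of Theorem 2.* (a) We may assume $\mathcal N(\hat M)<\infty$. Then $\Sigma(\hat M)$ is finite. Letting $\varepsilon\to0$ in Theorem 1 shows that it meets $(j\beta,(j+1)\beta]$ for each integer $0\le j<\alpha|H|/\beta$. These intervals are disjoint, and there are at least $\alpha|H|/\beta$ of them.

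(b) Let $N$ be the largest order of a Sylow subgroup of the deck group. Then $d$ divides $\mathrm{lcm}(1,\dots,N)$, so $\log d\le CN$ by Chebyshev's estimate. The first bound follows from (a).

By Pyber [Py], every group of order $d$ has an abelian subgroup $A$ with $\log|A|\ge c\sqrt{\log d}$, where $c>0$ is absolute. If $|A|$ has $r$ prime divisors, then $A$ has a cyclic subgroup of order at least $2^r$ and a Sylow subgroup of order at least $|A|^{1/r}$. One of these has order at least $2^{\sqrt{\log_2|A|}}$. The second bound follows from (a).

(c) Replace $\Gamma_0$ by its normal core, which still satisfies (P), and let $i=[\Gamma:\Gamma_0]$. Take the kernel of a finite $p$-quotient of $\Gamma_0$ and intersect its finitely many $\Gamma$-conjugates. This gives normal subgroups $\Lambda\trianglelefteq\Gamma$ for which $\Gamma_0/\Lambda$ is an arbitrarily large finite $p$-group.

A chief factor of $\Gamma/\Lambda$ inside $\Gamma_0/\Lambda$ is a simple $\mathbb F_p[\Gamma/\Lambda]$-module. The normal $p$-subgroup $\Gamma_0/\Lambda$ acts trivially on it, so its order is at most $p^i$.

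Enlarging $\Lambda$ along a chief series, we can therefore arrange that $H=\Gamma_0/\Lambda$ satisfies $\ell\beta/\alpha\le|H|\le p^i\ell\beta/\alpha$. The corresponding regular covering has degree $i|H|\le ip^i\ell\beta/\alpha$, and $\mathcal N\ge\ell$ by (a). ∎

## 6. The universal cover

As in [ACPW1, ACPW2], we use the Ferrand–Obata theorem [Fe]: if a Riemannian manifold is conformal neither to the round sphere nor to Euclidean space, then its conformal group preserves a metric in its conformal class.

This applies to $\tilde M$, which is noncompact. Indeed, if $\tilde M$ were conformal to $\mathbb R^n$, the nontrivial deck transformations would be similarities without fixed points, hence isometries. Then $[g]$ would contain a flat metric. That is impossible, since $R_g>0$ in all four settings; in (D), $R_g=(n-1)(n-2m)$. Fix a conformal metric $h_0$ on $\tilde M$ that is invariant under the whole conformal group.

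**Lemma 12.** *Let $h_1,h_2$ be conformal metrics on $\tilde M$, both invariant under a finite-index subgroup $\Lambda_1\le\pi_1(M)$. If they are isometric, then $\rho(h_1)=\rho(h_2)$.*

*Proof.* Let $\Psi^*h_1=h_2$. The map $\Psi$ is conformal, so it preserves $h_0$. The Lie group $L=\mathrm{Isom}(h_2)$ acts properly and preserves $h_0$. It contains both $\Lambda_1$ and $\Lambda_2=\Psi^{-1}\Lambda_1\Psi$.

Let $dl$ be a right Haar measure on $L$. Take a nonnegative $\varphi_0\in C_c(\tilde M)$ that is positive somewhere on every $\Lambda_1$-orbit. Divide it by the positive $L$-invariant function $x\mapsto\int_L\varphi_0(lx)\,dl$. The result is a function $\varphi\in C_c(\tilde M)$ with $\int_L\varphi(lx)\,dl=1$ for all $x$.

Let $\Lambda$ be $\Lambda_1$ or $\Lambda_2$. Choose Borel fundamental domains $\Omega\subset\tilde M$ and $D\subset L$ for $\Lambda$, with $L=\bigsqcup_{\gamma\in\Lambda}D\gamma$. For every $L$-invariant measure $\omega$ on $\tilde M$,
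$$|D|\int\varphi\,d\omega=\int_D\int_{\tilde M}\varphi(lx)\,d\omega(x)\,dl=\int_\Omega\sum_{\gamma\in\Lambda}\int_D\varphi(l\gamma x)\,dl\,d\omega(x)=\omega(\Omega).$$
Apply this to $dV_{h_2}$ and to $dV_{h_0}$. It shows that the ratio $\mathrm{Vol}(\tilde M/\Lambda,h_2)/\mathrm{Vol}(\tilde M/\Lambda,h_0)$ is the same for $\Lambda_1$ and $\Lambda_2$. Transporting the ratio for $\Lambda_2$ by $\Psi$ gives
$$\frac{\mathrm{Vol}(\tilde M/\Lambda_1,h_2)}{\mathrm{Vol}(\tilde M/\Lambda_1,h_0)}=\frac{\mathrm{Vol}(\tilde M/\Lambda_1,h_1)}{\mathrm{Vol}(\tilde M/\Lambda_1,h_0)} .$$
Hence $\rho(h_1)=\rho(h_2)$. ∎

*Proof of Theorem 3.* Homothetic metrics with $I=1$ are isometric, and two metrics lifted from finite coverings are invariant under a common finite-index subgroup. So the first assertion follows from Lemma 12.

Theorem 1 with $H$ trivial and $a=0$ gives, on every covering of degree $d$, a solution with $0<\rho<(\beta+1)/d$. This proves the second assertion.

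Assume (P), and let $i=[\Gamma:\Gamma_0]$. A $p$-quotient $H$ of $\Gamma_0$ acts by deck transformations on a covering of degree $d=i|H|$. For $0\le x<\alpha/i$, Theorem 1 with $a=xd$ gives a solution with
$$x<\rho<x+\frac{\beta+1}{d}.$$
Since $d$ can be arbitrarily large, the third assertion follows. ∎
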